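\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\qedsymbol}{$\Diamond$}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nm}[1]{\|#1\|}
\title{Fixed conjugacy classes and a stability theorem\\ for the $k(GV)$--problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite faithful $G$--module of characteristic not dividing $|G|$. The $k(GV)$ theorem states that $GV$ has at most $|V|$ conjugacy classes. We determine the ratio $k(GV)/|V|$ for all such modules, up to an absolute power. It lies between $\delta^{-1}$ and $\delta^{-c}$, where $c>0$ is absolute and $\delta$ is the least index of commensurability between $G$ and a direct product of Singer cycles and groups from a fixed finite list. As consequences we obtain a power--saving bound for the number of orbits of $G$ on $V$, and sharper forms of the inequalities of Brauer and Olsson for $p$--solvable groups.
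\end{abstract}

\section{Introduction and notation}

Let $V$ be a finite vector space over $\F_p$. We call $G\le\GL(V)$ a \emph{coprime linear group} if $p$ does not divide $|G|$. The $k(GV)$ theorem asserts that the number of conjugacy classes of the affine group $GV$ then satisfies $k(GV)\le|V|$. By Nagao \cite{nagao} this is equivalent to Brauer's $k(B)$--conjecture for $p$--solvable groups. Robinson and Thompson \cite{rt} proved it for large $p$, and Gluck, Magaard, Riese and Schmid \cite{gmrs} finished the proof; see the book \cite{schmidbook}. Keller \cite{keller} gave another treatment of the last case and of imprimitive modules for large $p$. His method is to bound the number $|C_{\cl(N)}(g)|$ of classes of a normal subgroup $N$ fixed by an element $g$.

The theorem leaves open how large $k(GV)$ actually is. Equality holds for the trivial group, for Singer cycles $\GL(1,q)$, for $D_8$ and $SD_{16}$ on $\F_3^2$, for the Frobenius group of order $21$ on $\F_2^3$, and for direct products of these. Schmid \cite{schmid,schmidbook} studied the case of equality. Sharper or more general bounds for particular families are due to Guralnick and Tiep \cite{gt}, Guralnick and Mar\'oti \cite{gm}, and Hung, Mar\'oti and Mart\'{\i}nez Madrid \cite{hmm}. For the trivial inequality $k(X)\le |X|$, the groups that come within a given factor of equality are described by Neumann \cite{neumann} and by Guralnick and Robinson \cite{gr}. We know of no such description for the $k(GV)$ theorem. This paper provides one, with polynomial bounds and for all primes.

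For $G,E\le\GL(V)$ put
\[\Delta(G,E)=|G:G\cap E|\cdot|E:G\cap E|.\]
Let $Q$ be a positive integer. We call $E\le\GL(V)$ \emph{$Q$--standard} if $V=V_0\oplus V_1\oplus\dots\oplus V_m$ and $E=E_1\times\dots\times E_m$, where $E_i\le\GL(V_i)$ acts trivially on the other summands and, for each $i\geq1$, either
\begin{itemize}
\item $E_i$ is a Singer cycle on $V_i$, or
\item $|V_i|\le Q$, and $E_i$ is a coprime linear group with $k(E_iV_i)=|V_i|$.
\end{itemize}
We allow $m=0$. There are only finitely many factors of the second kind, and none is needed if $p>Q$. Every $Q$--standard group satisfies $k(EV)=|V|$. Let $\delta_Q(G)$ be the minimum of $\Delta(G,E)$ over all $Q$--standard $E\le\GL(V)$.

\medskip
\textbf{Theorem A.} \emph{There are absolute constants $Q$ and $c>0$ such that every coprime linear group $G\le\GL(V)$ satisfies
\[\frac{|V|}{\delta_Q(G)}\ \le\ k(GV)\ \le\ \frac{|V|}{\delta_Q(G)^{c}}.\]}

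The lower bound is elementary. The upper bound says that it is essentially the only reason for $GV$ to have many classes: if $k(GV)\ge\varepsilon|V|$, then $G$ and some standard group have a common subgroup of index at most $\varepsilon^{-1/c}$ in both.

Both indices in $\Delta$ are needed. For large $p$, the diagonal matrices of determinant $1$ form a group with $k(GV)\ge|V|/(p-1)$ in every dimension, and this group has no nontrivial standard subgroup. In the other direction, $\GL(1,p)\wr C_2$ has $k(GV)\ge|V|/2$ and is not abelian. The exponent $c$ cannot be $1$, as $\{\pm1\}$ on $\F_5$ shows.

In the corollaries, $Q$ and $c$ are as in Theorem A, and $n(G,V)$ is the number of orbits of $G$ on $V$.

\medskip
\textbf{Corollary B.} \emph{Let $G\le\GL(V)$ be a coprime linear group.}

\emph{(a) If $p>Q$, then $G$ has an abelian subgroup $A$ with $k(GV)\le|V|/|G:A|^c$.}

\emph{(b) For every $p$ we have $n(G,V)\le|V|/|G|^{c'}$, where $c'>0$ is absolute.}

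\medskip
\textbf{Corollary C.} \emph{(a) Let $X$ be $p$--solvable with $O_{p'}(X)=1$, and let $G=O_{p,p'}(X)/O_p(X)$ act on the Frattini quotient of $O_p(X)$. Then $k(X)\le|X|_p/\delta_Q(G)^c$.}

\emph{(b) Let $B$ be a $p$--block of a finite group $X$, with defect group $D$ and inertial quotient $T\le\GL(D/\Phi(D))$. If $X$ is $p$--solvable, or $p=2$, or more generally if $B$ satisfies the Alperin--McKay equality, then $B$ has at most $|D:D'|/\delta_Q(T)^c$ irreducible characters of height zero.}

\medskip
Section 2 contains the counting tools. In Section 3 we treat subgroups of large primitive groups. Section 4 shows that a subdirect product with many classes is close to a direct product. In Section 5 we bound the number of classes fixed by an element that permutes the summands of $V$, and deduce a saving for an arbitrary permutation group on top. The results are assembled in Section 6. The proof uses the $k(GV)$ theorem and the classification of finite simple groups. We do not compute $Q$ or $c$, and we do not determine the finite list of factors.

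Logarithms are to base $2$. We write $\rho(G)=k(GV)/|V|$, which is unchanged if a trivial summand is added to $V$. The group induced by $G$ on an invariant subspace or set $W$ is $G^W$. For a subset $X$ of $G$ put $\nm X=|V:C_V(X)|$. This is invariant under conjugation, and $\nm{\langle X,Y\rangle}\le\nm X\nm Y$; in particular $\nm{[g,h]}\le\nm g^2$. An irreducible group is \emph{primitive} if it permutes the summands of no proper direct decomposition of $V$. We note that $\Delta(A,C)\le\Delta(A,B)\Delta(B,C)$.

For any coprime action, faithful or not, we have the standard formulas
\begin{equation}\label{basic}
k(GV)=\sum_{v}k(C_G(v))=\frac1{|G|}\sum_{a,b\in G,\ ab=ba}|C_V(a,b)|,
\end{equation}
where $v$ runs over representatives of the orbits on $V$. Besides these and the $k(GV)$ theorem we use the following results.
\begin{enumerate}
\item[(R1)] If $H\le X$, then $k(H)/|X:H|\le k(X)\le|X:H|\,k(H)$. If $N\unlhd X$, then $k(X)\le k(N)k(X/N)$ \cite{gallagher}. A subgroup of $S_n$ has at most $2^{n-1}$ classes \cite{lp}.
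\item[(R2)] A coprime linear group has a regular orbit on $V\oplus V$, so $|G|\le|V|^2$ \cite{hp}. If it is primitive and $|V|\ne7^4$, then $|G|\le|V|\log|V|$ (\cite{gw}; see \cite[Theorem 5.1]{keller}).
\item[(R3)] For each prime $p$ there is $C(p)$ such that a primitive permutation $p'$--group of degree $n$ has order at most $n^{C(p)}$ \cite{bcp}.
\item[(R4)] Every quasisimple group $L$ is generated by two commutators \cite{ag,lost}. Let $\chi$ be a nontrivial irreducible character of $L$. If $L/Z(L)\cong A_m$ with $m\ge30$, then $\chi(1)\ge m-1$. In all other cases $\log|\Aut(L)|\le C(\log\chi(1))^2$, and $|\chi(u)|\le\beta\chi(1)$ for all $u\in L\setminus Z(L)$, where $C$ and $\beta<1$ are absolute. For groups of Lie type this follows from \cite{ls} and \cite{gluck}, and the remaining groups are finite in number.
\end{enumerate}

\section{The general tools}

Let $L\le\GL(W)$ be a coprime linear group, $K\unlhd L$ and $x,y\in L$. Put
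\[F(K;x,y)=\frac1{|K|}\sum_{a\in xK,\ b\in yK,\ ab=ba}|C_W(a,b)|,\qquad f(K;x)=F(K;x,1).\]
These numbers depend only on the cosets $xK$ and $yK$, and $F$ vanishes unless the cosets commute. By \eqref{basic},
\begin{equation}\label{cosets}
k(LW)=\frac1{|L:K|}\sum_{x,y\in L/K}F(K;x,y).
\end{equation}
The first two lemmas are versions of \cite[Lemmas 2.1 and 2.2]{keller} for pairs of elements.

\begin{lemma}\label{fixed}
(a) $f(K;x)=|C_{\cl(KW)}(x)|$.

(b) $F(K;x,y)\le\min\{f(K;x),f(K;y)\}\le k(KW)\le|W|$.

(c) If $xK$ has order $m$, then $f(K;x)\le|W|/m$.
\end{lemma}

\begin{proof}
We may assume that $xK$ and $yK$ commute. Put $M=KW$. If $ab=ba$, then the pairs $(u,v)\in W^2$ for which $au$ and $bv$ commute form the kernel of a linear map from $W^2$ onto $[W,a]+[W,b]$. By coprime action there are $|W|\,|C_W(a,b)|$ of them. So $|M|\,F(K;x,y)$ is the number of commuting pairs in $xM\times yM$.

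An element $g\in xM$ commutes with exactly $|C_M(g)|$ elements of $yM$ if $y$ stabilizes $g^M$, and with none otherwise. Hence $F(K;x,y)$ is the number of $M$--orbits on $xM$ that are stabilized by $y$. As $F$ is symmetric in $x$ and $y$, we obtain (a) and (b).

By Brauer's permutation lemma, $x$ fixes $f(K;x)$ irreducible characters of $M$. Each has $m$ extensions to $\langle M,x\rangle$. So $mf(K;x)\le k(\langle K,x\rangle W)\le|W|$.
\end{proof}

Now let $W=W_1\oplus\dots\oplus W_n$ with $L$--invariant summands, and write $a_i$ for the restriction of $a\in L$ to $W_i$. Let $K_i$ be the group induced on $W_i$ by the elements of $K$ that act trivially on $W_1,\dots,W_{i-1}$. Then $K_i\unlhd L^{W_i}$ and $|K|=\prod_i|K_i|$. We call the $K_i$ the \emph{layers} of $K$.

\begin{lemma}\label{chain}
(a) $f(K;x)\le\prod_i\max_{a\in xK}f(K_i;a_i)$. In particular, $\rho(K)\le\prod_i\rho(K_i)$.

(b) Let $\lambda_i\ge0$ be a function on $L^{W_i}$ that is constant on the cosets of $K_i$, and suppose that $\lambda_i(g)f(K_i;g)\le|W_i|$ for all $i$ and $g$. Then
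\[\frac1{|K|}\sum_{a,b\in K,\ ab=ba}|C_W(a,b)|\prod_i\lambda_i(a_i)\ \le\ |W|.\]
\end{lemma}

\begin{proof}
Consider the commuting pairs $(a,b)\in xK\times K$ with prescribed restrictions to $W_1,\dots,W_{i-1}$. Their restrictions to $W_i$ are commuting pairs in a single product $a_iK_i\times b_iK_i$. The sum of $|C_{W_i}(\cdot,\cdot)|$ over these restrictions is at most $|K_i|\,F(K_i;a_i,b_i)\le|K_i|\,f(K_i;a_i)$, and $\lambda_i(a_i)$ is constant on them. Both assertions follow by summing over the coordinates in the order $n,n-1,\dots,1$.
\end{proof}

For a permutation $g$, let $s(g)$ be the number of points it moves.

\begin{lemma}\label{perm}
Let $H$ be a permutation group of order prime to $p$, and let $0<\theta\le1$. Then
\[\sum_{g\in H}p^{-\theta s(g)}\le|H|^{1-\theta/20}.\]
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to treat $\theta=1$. Let $\Sigma$ be the sum, and choose $g\in H$ with probability $p^{-s(g)}/\Sigma$. The entropy of $g$ is $h=\log\Sigma+u$, where $u=\mathbb E(s(g))\log p$.

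Let $T$ be the set of points moved with probability at least $1/10$. The distribution of $g$ is invariant under conjugation, so $T$ is $H$--invariant. Also $|T|\le10\,\mathbb E(s(g))$. Applying (R2) to the permutation module $\F_p^T$ gives $\log|H^T|\le20u$.

Starting from the pointwise stabilizer of $T$, choose points $\omega_1,\omega_2,\dots$ whose successive stabilizers decrease strictly to $1$. Let $n_i\ge2$ be the successive indices. Given $g|_T$ and the images of $\omega_1,\dots,\omega_{i-1}$, the image of $\omega_i$ has at most $n_i$ possible values. As $\omega_i\notin T$, this point is moved with probability less than $1/10$. The conditional entropy of its image is therefore at most $\frac12+\frac1{10}\log n_i\le\frac35\log n_i$. Since $\prod_in_i=|H|/|H^T|$, we get
\[h\le\tfrac35\log|H|+\tfrac25\log|H^T|\le\tfrac35\log|H|+8u.\]
Also $h\le\log|H|$. Averaging these two bounds with weights $\frac18$ and $\frac78$ gives $h\le\frac{19}{20}\log|H|+u$, as required.
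\end{proof}

\section{Subgroups of primitive groups}

The next lemma says that in a primitive group, elements with a large fixed space come only from alternating components. Bounds of this type, and the commutator method used here, go back to Hall, Liebeck and Seitz \cite{hls}; see also \cite{dhp}.

\begin{lemma}\label{structure}
There are absolute constants $C$ and $0<\gamma\le1$ with the following property. Let $G\le\GL(V)$ be a primitive coprime linear group and $Z$ a maximal abelian normal subgroup. Let $\F_q=\F_p[Z]$ and $d=\dim_{\F_q}V$. Then $G$ acts on a set $\Omega$, possibly empty, with kernel $G_0\ge Z$, such that:

(a) $|G_0:Z|\le2^{C(\log d)^2}\log q$, and $|\Omega|\le\min\{2d,\ p\log d\}$;

(b) $\nm g\ge|V|^\gamma$ for $1\ne g\in G_0$;

(c) if $\Omega\neq\emptyset$, then $\nm g\ge|V|^{\gamma s(g)/|\Omega|}$ for all $g\in G$.
\end{lemma}

\begin{proof}
Every normal subgroup of $G$ acts homogeneously. So $\F_p[Z]$ is indeed a field, $Z$ is cyclic, and $\nm z=|V|$ for $1\ne z\in Z$. The group $A=C_G(Z)$ has index at most $\log q$.

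Let $R$ be the Fitting subgroup of $A$. Its characteristic abelian subgroups lie in $Z$. Hence $Z(R)=Z$ and $R$ has class at most $2$. Write $|R:Z|=e^2$, and let $L_1,\dots,L_k$ be the components of $A$. Over the algebraic closure of $\F_q$, every irreducible constituent of $V$ for $F^*(A)=RL_1\cdots L_k$ is faithful. Its dimension is $ed_1\cdots d_k\le d$, where $d_j\ge2$ is the degree of a nontrivial irreducible character of $L_j$. In particular $k\le\log d$ and $C_V(L_j)=0$.

Call $L_j$ \emph{alternating} if $L_j/Z(L_j)\cong A_{m_j}$ with $m_j\ge30$. In that case let $\Omega_j$ be the set of the $m_j$ subgroups of index $m_j$ in $L_j/Z(L_j)$. Let $G$ act by conjugation on the union $\Omega$ of the $\Omega_j$. As $m_j\le d_j+1$ and $m_j<p$, the bounds for $|\Omega|$ hold.

The group $G_0\cap A$ centralizes the alternating components, and $C_A(F^*(A))=Z$. At most $(e^2)^{2\log e}e^2$ automorphisms of $R$ are trivial on $Z$. The group induced on the product of the non--alternating components has order at most $k!\prod|\Aut(L_j)|$, with the product taken over those components. Now (R4) gives (a).

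We shall use the following observation. If $M\le G$ is quasisimple and commutes with $M^g$, then $[[u,g],v]=[u^{-1},v]$ for $u,v\in M$. As $M$ is generated by two commutators,
\begin{equation}\label{comm}
\nm M\le\nm g^8 .
\end{equation}

Let $D$ consist of the elements of $A$ that centralize $R$ and the non--alternating components, and normalize each alternating component. Suppose first that $g\notin D$. There are three cases.
\begin{itemize}
\item Suppose that $g$ does not centralize $R$; this includes the case $g\notin A$. Then some $[g,u]$ is a nontrivial element of $R$. Either it lies in $Z$, or it has a nontrivial commutator in $Z$. So $\nm g^4\ge|V|$.
\item If $g$ does not normalize some $L_j$, then $\nm g^8\ge|V|$ by \eqref{comm}.
\item Suppose that $g$ normalizes, but does not centralize, a non--alternating $L_j$. Then some $u=[g,v]$ lies in $L_j\setminus Z(L_j)$. The Brauer character $\psi$ of $V$ restricts to an ordinary character of $L_j$ with no trivial constituent. Hence $2\dim C_V(u)-\dim V\le|\psi(u)|\le\beta\dim V$, and $\nm g^2\ge\nm u\ge|V|^{(1-\beta)/2}$.
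\end{itemize}
So for a suitable $\gamma$ we have $\nm g\ge|V|^\gamma$ whenever $g\notin D$. Since $G_0\cap D=Z$, this proves (b). It also proves (c) for $g\notin D$.

Finally let $g\in D$ with $s(g)>0$. Choose $j$ such that $g$ moves $t$ points of $\Omega_j$, where $t/m_j\ge s(g)/|\Omega|$. For $U\subseteq\Omega_j$ with $|U|\ge9$, let $M_U$ be the derived subgroup of the preimage of $\Alt(U)$ in $L_j$. It is quasisimple.

If $t\ge27$, choose $U$ with $|U|\ge t/3$ and $U\cap U^g=\emptyset$. The perfect groups $M_U$ and $M_U^g$ commute modulo $Z(L_j)$, so they commute. Thus $\nm{M_U}\le\nm g^8$. If $t<27$, take a commutator $u$ of $g$ with a preimage of a $3$--cycle, such that $u$ acts nontrivially on $\Omega_j$. It moves at most six points, and we let $U$ be a $9$--set containing them. As $|A_9|<2^{18}$, some $17$ conjugates of $u$ generate a group containing $M_U$. Thus $\nm{M_U}\le\nm g^{34}$.

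In both cases $|U|\ge t/3$. So $\Omega_j$ is covered by at most $3m_j/|U|\le9m_j/t$ sets of size $|U|$ with a common point. The corresponding conjugates of $M_U$ generate $L_j$. Hence $|V|\le\nm g^{306m_j/t}$, which gives (c).
\end{proof}

\begin{prop}\label{primitive}
There are absolute constants $Q_1$ and $c_1>0$ with the following property. If $G\le\GL(V)$ is a primitive coprime linear group and $|V|>Q_1$, then either $G\le\GamL(1,|V|)$, or $\rho(X)\le|X|^{-c_1}$ for every $X\le G$.
\end{prop}

\begin{proof}
Use the notation of \ref{structure}. If $d=1$, then $G\le\GamL(1,|V|)$, so let $d\ge2$. For large $|V|$ we have $|G_0:Z|\le|V|^{\gamma/8}$. If $\Omega\ne\emptyset$, put $b=|V|^{\gamma/|\Omega|}$. Then
\[b\ge p^{\gamma/2}\quad\mbox{and}\quad\log b\ge\frac{\gamma\log|V|}{p\log\log|V|}.\]
So $b$ tends to infinity with $|V|$, uniformly in $p$, and we may assume that $b\ge2^{16}$.

Let $Y\le G$ with $Y\cap Z=1$, and let $t$ be the number of points of $\Omega$ moved by $Y$. By \ref{structure}(b), $|Y\cap G_0|\le\nm Y^{1/8}$. Some element of $Y$ moves at least $t/2$ points, so $2^t\le\nm Y^{1/8}$ by \ref{structure}(c). Thus $k(Y)\le\nm Y^{1/4}$ by (R1).

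The Brauer character of $[V,Y]$ sums to zero over $Y$, and its real part at $y$ is at least $\dim[V,Y]-2\dim[V,y]$. So the mean of $\log\nm y$ over $Y$ is at least $\frac12\log\nm Y$. By Jensen's inequality,
\[|Y|\,k(Y)\le\sum_{y\in Y}\nm y^{1/2}.\]
Let $1\ne X\le G$. Applying this to $Y=C_X(v)$ for all $v\ne0$ gives
\[\rho(X)=\frac1{|X||V|}\sum_{v\in V}|C_X(v)|\,k(C_X(v))\le\frac{k(X)}{|V|}+\frac1{|X|}\sum_{g\in X}\nm g^{-1/2}.\]
Here $k(X)\le|G_0|\,2^{|\Omega|}\le|V|^{1/2+\gamma/8+\gamma/16}\le|V|^{3/4}$.

The elements with $\nm g\ge|V|^{\gamma/2}$ contribute at most $|X||V|^{-\gamma/4}$ to the last sum. The other elements lie in distinct cosets of $G_0$ by \ref{structure}(b), and they satisfy $\nm g^{-1/2}\le p^{-\gamma s(g)/4}$. By \ref{perm} they contribute at most $|X|^{1-\gamma/80}$. With $c_1=\gamma/160$ we obtain
\[\rho(X)\le|X|^{-2c_1}+2|V|^{-\gamma/4}.\]
As $2\le|X|\le|V|^2$, we have $|X|^{-c_1}-|X|^{-2c_1}\ge(1-2^{-c_1})|V|^{-2c_1}$. This exceeds $2|V|^{-\gamma/4}$ when $|V|$ is large.
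\end{proof}

\begin{lemma}\label{semilinear}
After increasing $Q_1$, the following holds for $q>Q_1$. Let $L\le\GamL(1,q)$ be a coprime linear group, $X\unlhd L$, and $S=\GL(1,q)$.

(a) If $g\in L\setminus XS$, then $f(X;g)\le q^{2/3}$.

(b) $\rho(X)\le\mu^{-1/3}$, where $\mu=\min\{|X|,\Delta(X,S)\}$.
\end{lemma}

\begin{proof}
Write $q=p^n$, and let $a\in L\setminus S$. Then $|C_V(a)|\le\sqrt q$ and $|C_L(a)|\le n\sqrt q$. A nonzero vector is fixed by at most $n$ elements of $L$. Hence
\[\sum_{b\in C_L(a)}|C_V(a,b)|\le2n\sqrt q.\]
Averaging over $a\in gX$ gives (a).

For (b), put $X_0=X\cap S$. In \eqref{basic}, the pairs outside $X_0\times X_0$ contribute at most $4n\sqrt q$. So
\[\rho(X)\le\frac{q+|X_0|^2}{q|X|}+\frac{4n}{\sqrt q}\le\frac1{|X|}+\frac1{\Delta(X,S)}+\frac{4n}{\sqrt q}.\]
The product $|X|\,\Delta(X,S)=|X:X_0|^2(q-1)$ lies between $q-1$ and $n^2q$. Therefore $\mu\le n\sqrt q$ and $\rho(X)\le\mu^{-1}+6n/\sqrt q$. For large $q$ and $2\le\mu\le n\sqrt q$, this is at most $\mu^{-1/3}$. If $\mu=1$, then $\rho(X)=1$.
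\end{proof}

\section{Subdirect products}

In this section $Q\ge Q_1$ is arbitrary, and $\delta=\delta_Q$. The inequality $\rho(N)\le\prod\rho(K_i)$ does not record how the layers of $N$ are joined. For example, it gives no saving when all layers are trivial or Singer cycles. The weighted inequality \ref{chain}(b) recovers the missing information.

\begin{prop}\label{subdirect}
Let $N\le\GL(V)$ be a coprime linear group, and let $V=V_1\oplus\dots\oplus V_n$ with $N$--invariant summands. Suppose that for each $i$ either $|V_i|\le Q$, or $N^{V_i}$ lies in a primitive coprime linear group on $V_i$. Then $\rho(N)\le\delta(N)^{-c_2}$, where $c_2>0$ depends only on $Q$.
\end{prop}

\begin{proof}
Put $N_i=N^{V_i}$ and $q_i=|V_i|$. Call $i$ \emph{small} if $q_i\le Q$, and \emph{semilinear} if $q_i>Q$ and $N_i\le\GamL(1,q_i)$.

List the remaining summands first, and let $M$ be the kernel of $N$ on their sum. By \ref{chain}(a) and \ref{primitive}, $\rho(N)\le|N:M|^{-c_1}\rho(M)$. Also $\delta(N)\le|N:M|\,\delta(M)$. So it suffices to treat $M$ acting on the other summands. We may therefore assume that every $i$ is small or semilinear.

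Let $K_i\unlhd N_i$ be the layers of $N$. Put
\[X=K_1\times\dots\times K_n\le\GL(V),\qquad N_0=N\cap X,\qquad t=|N:N_0|.\]
As $|X|=|N|$, we have $\Delta(N,X)=t^2$. The main step is to bound $t$.

Define $\lambda_i$ on $N_i/K_i$ as follows. If $i$ is small, let $\lambda_i$ be $1$ at the identity and $2$ elsewhere. If $i$ is semilinear, let $\lambda_i(gK_i)$ be the order of $gK_i$ when $g\in K_i\,\GL(1,q_i)$, and $q_i^{1/3}$ otherwise. By \ref{fixed}(c) and \ref{semilinear}(a), the hypothesis of \ref{chain}(b) holds.

There is $\sigma\ge1$, depending only on $Q$, such that for all $i$
\begin{equation}\label{local}
\sum_{x\in N_i/K_i}\lambda_i(x)^{-\sigma}\le2^{1/4}.
\end{equation}
Indeed, for small $i$ the sum is at most $1+Q^22^{-\sigma}$. For semilinear $i$, the cosets inside $K_i\,\GL(1,q_i)$ form a cyclic group, so the sum is at most $1+\sum_{m\ge2}m^{1-\sigma}+q_i^{2-\sigma/3}$.

The group $\bar N=N/N_0$ embeds in $\prod_iN_i/K_i$. For $x\in\bar N$ put $\lambda(x)=\prod_i\lambda_i(x_i)$. Once $x_1,\dots,x_{i-1}$ are given, $x_i$ ranges over a coset of a subgroup $J_i\le N_i/K_i$, and $\prod_i|J_i|=t$. The sum of $\lambda_i^{-\sigma}$ over such a coset is at most $|J_i|^{1/4}$. This is clear if $J_i=1$, and otherwise it follows from \eqref{local}. Hence $\sum_{x\in\bar N}\lambda(x)^{-\sigma}\le t^{1/4}$. For any $T\ge1$, it follows that at most $T^\sigma t^{1/4}$ elements of $\bar N$ satisfy $\lambda(x)<T$.

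On the other hand, \ref{chain}(b) with $K=L=N$ says that
\[\sum_{x,y\in\bar N}\lambda(x)\,F(N_0;x,y)\le t\,|V|.\]
By symmetry the same holds with $\lambda(y)$ in place of $\lambda(x)$. Now split the sum \eqref{cosets} according to whether $\lambda(x)$ and $\lambda(y)$ are both less than $T$. For the pairs where they are, use $F\le|V|$. This gives
\[\rho(N)\le T^{2\sigma}t^{-1/2}+2/T.\]
Taking $T=t^{1/(8\sigma)}$ yields $\rho(N)\le3t^{-1/(8\sigma)}$.

Apply this to the direct power $N^k$ acting on $V^k$. Then $\rho(N)$ and $t$ are replaced by their $k$th powers, while $\sigma$ is unchanged. Letting $k\to\infty$ removes the factor $3$, so
\[t\le\rho(N)^{-8\sigma}.\]

Finally, there is $\tau>0$, depending only on $Q$, with $\rho(K_i)\le\delta(K_i)^{-\tau}$ for all $i$. For semilinear $i$ this is \ref{semilinear}(b). For small $i$ there are only finitely many possibilities for $K_i$, and either $\rho(K_i)<1$ or $K_i$ is itself standard. Direct products of standard groups are standard. So by \ref{chain}(a),
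\[\delta(N)\le t^2\prod_i\delta(K_i)\le t^2\prod_i\rho(K_i)^{-1/\tau}\le\rho(N)^{-16\sigma-1/\tau}.\qedhere\]
\end{proof}

\section{On classes fixed by elements that permute the summands}

We need a power saving for the number of fixed classes that does not require the summands to be primitive. We first improve the exponent in (R2) for a fixed prime.

\begin{lemma}\label{order}
For each $p$ there is $0<\alpha(p)\le1$ such that $|G|\le|V|^{2-\alpha(p)}$ for every irreducible coprime linear group $G\le\GL(V)$ in characteristic $p$.
\end{lemma}

\begin{proof}
By (R3), the quantity $|P|^{1/(m-1)}$ attains a maximum $a>1$ as $P$ runs over the primitive permutation $p'$--groups of degree $m\ge2$. Induction over orbits and blocks shows that every permutation $p'$--group of degree $n$ has order at most $a^{n-1}$.

Write $V$ as a sum of $n$ subspaces permuted by $G$, such that the stabilizer of one of them, $W_1$, induces a primitive group $G_1$ on it. Then $|G|\le(a|G_1|)^n$. By (R2), $a|G_1|\le|W_1|^{3/2}$ with finitely many exceptions. So it suffices to show that $a|G_1|<|W_1|^2$ always holds.

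Suppose that $a|G_1|\ge|W_1|^2$. Let $P$, of degree $m$, attain the maximum, and let $G_{j+1}=G_j\wr P$ act on $W_{j+1}=W_j^m$. Then $a|G_{j+1}|=(a|G_j|)^m$, so $a|G_j|\ge|W_j|^2$ for all $j$. By (R2), at least a proportion $1/a$ of the vectors of $W_j\oplus W_j$ lie in a regular orbit. But $G_2\ne1$, so such a vector has a nonzero component in each of the $m^{j-2}$ copies of $W_2\oplus W_2$. The proportion of vectors with this property tends to $0$ as $j\to\infty$, a contradiction.
\end{proof}

For $r=2$, the next proof plays two bounds against each other, following Keller \cite[Lemmas 4.2, 4.5 and 5.2]{keller}.

\begin{lemma}\label{cycle}
For each $0<\alpha\le1$ there is $0<\eta(\alpha)\le1$ with the following property. Let $L=\langle K,x\rangle$ be a coprime linear group on $W=W_1\oplus\dots\oplus W_r$, where $r\ge2$. Suppose that $K\unlhd L$ stabilizes each $W_i$, and that $x$ permutes the $W_i$ in a single cycle. If $|K^{W_1}|\le|W_1|^{2-\alpha}$, then $f(K;x)\le|W|^{1-\eta(\alpha)}$.
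\end{lemma}

\begin{proof}
Put $q=|W_1|$ and $G_1=K^{W_1}$. For $a\in xK$, the group $C_K(a)$ embeds in $G_1$, and $|C_W(a)|\le q$. So $f(K;x)\le q^{3-\alpha}$, which suffices for $r\ge3$. Let $r=2$. By \ref{fixed}(c) we have $f(K;x)\le q^2/2$, which suffices for bounded $q$. It is therefore enough to prove that $f(K;x)\le2q^{2-\alpha/4}$.

Regard $K_0=C_K(W_2)$ as a normal subgroup of $G_1$. Put $M=K_0\times K_0^x\unlhd L$ and $J=K/M\cong G_1/K_0$, and let $\kappa=k(J)$. The definition of $F$ gives
\[f(K;x)=\frac1{|J|}\sum_{a\in xK/M,\ b\in K/M}F(M;a,b).\]
At most $\sum_{b\in J}|C_J(b)|=|J|\kappa$ of the pairs $(a,b)$ commute. A class of $MW=K_0W_1\times K_0^xW_2$ fixed by $a$ is determined by its first component. So each term is at most $k(K_0W_1)\le q$, and $f(K;x)\le\kappa q$. We may thus assume that $\kappa>q^{1-\alpha/4}$. Then $|K_0|\le|G_1|/\kappa\le q^{1-3\alpha/4}$.

Let $v$ run over representatives of the $G_1$--orbits on $W_1$. By \eqref{basic}, (R1) and the $k(GV)$ theorem,
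\[f(K;x)\le k(KW)=\sum_vk(C_K(v)W_2)\le q\sum_vk(C_{K_0}(v)).\]
Let $m_v=|G_1:K_0C_{G_1}(v)|$, which is the number of $K_0$--orbits on $v^{G_1}$. Then
\[\sum_vm_v\,k(C_{K_0}(v))=k(K_0W_1)\le q,\qquad\sum_v\frac\kappa{m_v}\le\sum_vk(C_{G_1}(v))\le q.\]
By the first inequality, the $v$ with $m_v>q^{\alpha/4}$ contribute at most $q^{1-\alpha/4}$ to $\sum_vk(C_{K_0}(v))$. By the second, there are at most $q^{\alpha/2}$ other $v$. These contribute at most $q^{\alpha/2}|K_0|\le q^{1-\alpha/4}$.
\end{proof}

We now fix the constants. By (R2), we can choose $p_0$ so that primitive coprime linear groups in characteristic $p\ge p_0$ have order at most $|V|^{3/2}$, and so that $p_0^{\eta(1/2)/8}\ge2$. Put $\eta=\eta(1/2)$ if $p\ge p_0$, and $\eta=\eta(\alpha(p))$ if $p<p_0$. Thus $\eta$ takes finitely many values. Let $C\ge1$ be at least $C(p)$ for all $p<p_0$. Choose $Q\ge\max\{Q_1,4\}$ so large that, for each value of $\eta$,
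\begin{equation}\label{choiceQ}
1+C\log\ell\le\frac\eta8\cdot\frac\ell{C\log\ell}\qquad\mbox{for all }\ell\ge\log Q.
\end{equation}

Let $G\le\GL(V)$ be any coprime linear group. Decompose $V$ into irreducible summands. Decompose each of these into subspaces permuted by $G$, such that the stabilizer of each subspace is primitive on it. If $p<p_0$ and these subspaces have order at most $Q$, replace them by a coarser $G$--invariant system whose members are as large as possible subject to having order at most $Q$.

Write the result as $V=\bigoplus_{i\in I}V_i$. Let $N$ be the kernel of $G$ on $I$, and let $H=G/N$. The stabilizer of each $V_i$ is irreducible on it, and $N$ satisfies the hypothesis of \ref{subdirect}. For a subset $Y$ of $H$, let $w(Y)$ be the product of the $|V_i|$ over those $i$ that are moved by some element of $Y$.

\begin{lemma}\label{top}
(a) $|C_{\cl(NV)}(x)|\le|V|\,w(x)^{-\eta}$ for all $x\in H$.

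(b) $k(Y)\le w(Y)^{\eta/8}$ for all $Y\le H$.
\end{lemma}

\begin{proof}
(a) Apply \ref{chain}(a) to the sums of the $V_i$ over the cycles of $x$. Use \ref{fixed}(b) for the cycles of length $1$ and \ref{cycle} for the others. The hypothesis of \ref{cycle} holds by \ref{order} or by the choice of $p_0$.

(b) If $p\ge p_0$ and $Y$ moves $t$ points, then $k(Y)\le2^t\le p^{\eta t/8}\le w(Y)^{\eta/8}$.

Let $p<p_0$. In each $H$--orbit of length greater than $1$, choose a system of minimal blocks of size greater than $1$. (A block may be the whole orbit.) The stabilizer of such a block $B$ induces a primitive group $P_B$ on it. Put $n=|B|$ and $\ell=\sum_{i\in B}\log|V_i|$. Then $\ell\ge n$, and $\ell>\log Q$ by our choice of the $V_i$.

By (R3), $\log|P_B|\le C\log\ell$, so $P_B$ has a base of size at most $C\log\ell$. The support of a nontrivial element meets every translate of this base. By transitivity, the support has at least $n/(C\log\ell)$ points.

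Let $\mathcal B$ be the set of chosen blocks that contain a point moved by $Y$. Each $B\in\mathcal B$ is either moved by $Y$, or has a nontrivial subgroup of $P_B$ induced on it by $Y$. In both cases it contributes at least $\ell/(C\log\ell)$ to $\log w(Y)$. On the other hand, applying (R1) to the action of $Y$ on $\mathcal B$ gives $k(Y)\le\prod_{B\in\mathcal B}2|P_B|$. Now \eqref{choiceQ} completes the proof.
\end{proof}

\begin{prop}\label{topsaving}
$\rho(G)\le|H|^{-\eta/80}$.
\end{prop}

\begin{proof}
We have $w(x,y)\le w(x)w(y)$. So \ref{fixed} and \ref{top}(a) give $F(N;x,y)\le|V|\,w(x,y)^{-\eta/2}$. By \eqref{cosets},
\[|H|\,\rho(G)\le\sum_{x,y\in H,\ xy=yx}w(x,y)^{-\eta/2}.\]
Select each $i\in I$ independently with probability $1-|V_i|^{-\eta/2}$. Let $Y\le H$ be the pointwise stabilizer of the selected set. A subset $S$ of $H$ lies in $Y$ with probability $w(S)^{-\eta/2}$. Hence the sum above is the expected number of commuting pairs in $Y$, that is, $\mathbb E(|Y|\,k(Y))$.

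A point moved by $Y$ is moved by at least half of its elements. So the mean of $\log w(g)$ over $Y$ is at least $\frac12\log w(Y)$. By \ref{top}(b) and Jensen's inequality, $|Y|\,k(Y)\le\sum_{g\in Y}w(g)^{\eta/4}$. Taking expectations and using \ref{perm}, we obtain
\[|H|\,\rho(G)\le\sum_{g\in H}w(g)^{-\eta/4}\le\sum_{g\in H}p^{-\eta s(g)/4}\le|H|^{1-\eta/80}.\qedhere\]
\end{proof}

\section{The main theorem and its consequences}

\begin{proof}[Proof of Theorem A]
Let $Q$ be as chosen in Section 5, and put $\delta=\delta_Q$. If $E$ is standard, then by (R1)
\[|V|=k(EV)\le|E:G\cap E|\,k((G\cap E)V)\le\Delta(G,E)\,k(GV).\]
This is the lower bound.

For the upper bound, take $N$ and $H$ as in Section 5, and put $\varepsilon=\rho(G)\le1$. By \ref{topsaving}, $|H|\le\varepsilon^{-80/\eta}$. By (R1), $\rho(N)\ge\varepsilon/|H|$. So \ref{subdirect} gives $\delta(N)\le(|H|/\varepsilon)^{1/c_2}$. Therefore
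\[\delta(G)\le|H|\,\delta(N)\le\varepsilon^{-1/c},\qquad\mbox{where }\ \frac1c=\frac{80}{\eta_0}+\frac{1+80/\eta_0}{c_2}\]
and $\eta_0$ is the least of the finitely many values of $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary B]
(a) If $p>Q$, then standard groups are abelian. Take $A=G\cap E$, where $E$ is standard and $\Delta(G,E)=\delta(G)$.

(b) Let $k=\lceil4\log Q\rceil$, and let $G$ act diagonally on $V^k$. Let $E\le\GL(V^k)$ be standard, and put $A=G\cap E$. A nontrivial factor $E_i$ of $E$, acting on a space of order $q$, has order at least $q^{1/\log Q}$. Hence, by (R2),
\[|E|\ge|[V^k,E]|^{1/\log Q}\ge|[V,A]|^{k/\log Q}\ge|A|^2.\]
So $\Delta(G,E)=|G||E|/|A|^2\ge|G|$ for every such $E$. Theorem A now yields
\[n(G,V)^k\le n(G,V^k)\le k(GV^k)\le|V|^k/|G|^c,\]
and we take $c'=c/k$.
\end{proof}

\begin{proof}[Proof of Corollary C]
(a) Put $P=O_p(X)$, $V=P/\Phi(P)$ and $\bar X=X/O_{p,p'}(X)$. By the Hall--Higman lemma, $G$ is faithful on $V$, and $O_{p,p'}(X)/\Phi(P)\cong GV$. As $O_{p'}(\bar X)=1$, the $k(GV)$ theorem and \cite{nagao} give $k(\bar X)\le|\bar X|_p$. By (R1) and Theorem A,
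\[k(X)\le|\Phi(P)|\,k(GV)\,k(\bar X)\le|X|_p/\delta(G)^c.\]

(b) Let $b$ be the Brauer correspondent of $B$ in $N_X(D)$, and let $k_0$ count irreducible characters of height zero. The Alperin--McKay equality is $k_0(B)=k_0(b)$. It holds for $p$--solvable groups by \cite{ow}, and for $p=2$ by \cite{ruhstorfer}. By K\"ulshammer \cite{kuelshammer}, $b$ is Morita equivalent to a twisted group algebra of $D\rtimes T$. So $k_0(b)$ is the number of irreducible projective characters of $(D/D')\rtimes T$ for some cocycle. This number is at most the number of conjugacy classes of that group. With $V=D/\Phi(D)$ we obtain
\[k_0(B)\le k((D/D')\rtimes T)\le|\Phi(D):D'|\,k(TV)\le|D:D'|/\delta(T)^c.\qedhere\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{ag} M. Aschbacher, R. Guralnick, `Some applications of the first cohomology group', \emph{J. Algebra} \textbf{90} (1984), 446--460.
\bibitem{bcp} L. Babai, P. J. Cameron, P. P. P\'alfy, `On the orders of primitive groups with restricted nonabelian composition factors', \emph{J. Algebra} \textbf{79} (1982), 161--168.
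\bibitem{dhp} H. Duyan, Z. Halasi, K. Podoski, `Random bases for coprime linear groups', arXiv:1903.00692.
\bibitem{gallagher} P. X. Gallagher, `The number of conjugacy classes in a finite group', \emph{Math. Z.} \textbf{118} (1970), 175--179.
\bibitem{gw} A. Gambini Weigel, T. S. Weigel, `On the orders of primitive linear $p'$-groups', \emph{Bull. Austral. Math. Soc.} \textbf{48} (1993), 495--521.
\bibitem{gluck} D. Gluck, `Sharper character value estimates for groups of Lie type', \emph{J. Algebra} \textbf{174} (1995), 229--266.
\bibitem{gmrs} D. Gluck, K. Magaard, U. Riese, P. Schmid, `The solution of the $k(GV)$--problem', \emph{J. Algebra} \textbf{279} (2004), 694--719.
\bibitem{gm} R. M. Guralnick, A. Mar\'oti, `On the non-coprime $k(GV)$--problem', \emph{J. Algebra} \textbf{385} (2013), 80--101.
\bibitem{gr} R. M. Guralnick, G. R. Robinson, `On the commuting probability in finite groups', \emph{J. Algebra} \textbf{300} (2006), 509--528.
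\bibitem{gt} R. M. Guralnick, P. H. Tiep, `The non-coprime $k(GV)$ problem', \emph{J. Algebra} \textbf{293} (2005), 185--242.
\bibitem{hp} Z. Halasi, K. Podoski, `Every coprime linear group admits a base of size two', \emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 5857--5887.
\bibitem{hls} J. I. Hall, M. W. Liebeck, G. M. Seitz, `Generators for finite simple groups, with applications to linear groups', \emph{Quart. J. Math. Oxford} \textbf{43} (1992), 441--458.
\bibitem{hmm} N. N. Hung, A. Mar\'oti, J. Mart\'{\i}nez Madrid, `Wreath products and the non-coprime $k(GV)$ problem', arXiv:2412.20208.
\bibitem{keller} T. M. Keller, `Fixed conjugacy classes of normal subgroups and the $k(GV)$--problem', arXiv:math/0504574.
\bibitem{kuelshammer} B. K\"ulshammer, `Crossed products and blocks with normal defect groups', \emph{Comm. Algebra} \textbf{13} (1985), 147--168.
\bibitem{ls} V. Landazuri, G. M. Seitz, `On the minimal degrees of projective representations of the finite Chevalley groups', \emph{J. Algebra} \textbf{32} (1974), 418--443.
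\bibitem{lost} M. W. Liebeck, E. A. O'Brien, A. Shalev, P. H. Tiep, `The Ore conjecture', \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 939--1008.
\bibitem{lp} M. W. Liebeck, L. Pyber, `Upper bounds for the number of conjugacy classes of a finite group', \emph{J. Algebra} \textbf{198} (1997), 538--562.
\bibitem{nagao} H. Nagao, `On a conjecture of Brauer for $p$-solvable groups', \emph{J. Math. Osaka City Univ.} \textbf{13} (1962), 35--38.
\bibitem{neumann} P. M. Neumann, `Two combinatorial problems in group theory', \emph{Bull. London Math. Soc.} \textbf{21} (1989), 456--458.
\bibitem{ow} T. Okuyama, M. Wajima, `Character correspondence and $p$-blocks of $p$-solvable groups', \emph{Osaka J. Math.} \textbf{17} (1980), 801--806.
\bibitem{rt} G. R. Robinson, J. G. Thompson, `On Brauer's $k(B)$--problem', \emph{J. Algebra} \textbf{184} (1996), 1143--1160.
\bibitem{ruhstorfer} L. Ruhstorfer, `The Alperin--McKay and Brauer's height zero conjecture for the prime 2', \emph{Ann. of Math.} \textbf{201} (2025), 379--457.
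\bibitem{schmid} P. Schmid, `Some remarks on the $k(GV)$ theorem', \emph{J. Group Theory} \textbf{8} (2005), 589--604.
\bibitem{schmidbook} P. Schmid, `The solution of the $k(GV)$ problem', Imperial College Press, London, 2007.
\end{thebibliography}

\end{document}
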